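\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\bE}{\mathbb{E}}
\newcommand*{\bP}{\mathbb{P}}
\newcommand*{\bF}{\mathbb{F}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\off}{\mathrm{off}}
\newcommand*{\Nt}{\widetilde N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Sharp thresholds for reassembling noisy shredded matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given the columns of a binary $n\times n$ matrix and faulty copies of its rows, each in an unknown order. The matrix is arbitrary, except that every entry has been flipped with probability $p<\frac12$. Its rows suffer random errors at rate $q$, and then adversarial errors at rate $\alpha$ per row and column. We show that reassembly has a sharp computational threshold at $\alpha=p(1-2q)$. Below it, the pieces can be fitted together almost as well as in the original in polynomial time. Above it, the Exponential Time Hypothesis implies that beating a random guess takes time $n^{(\log n)^{1-o(1)}}$. We also find the threshold for exact reconstruction, $\alpha=p(1-p)(1-2q)$, and attain it in polynomial time. This answers questions of Balister, Kronenberg, Scott and Tamitegama at constant density. Our lower bound also shows that the quasi-polynomial approximation scheme of Arora, Frieze and Kaplan for graph edit distance is essentially optimal.
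\end{abstract}

\section{Introduction}

A binary $n\times n$ matrix $M$ is \emph{shredded} by listing its rows and its columns in unknown orders. Atamanchuk, Devroye and Vicenzo~\cite{ADV} asked when a random matrix can be recovered from these lists, and Balister, Kronenberg, Scott and Tamitegama~\cite{BKST} found the sharp threshold. Both papers rely on exact data. The second asks what can be done if each entry of each row is reported wrongly with probability $q$, or if the errors are chosen by an adversary. Here we treat both kinds of error together, and we require very little randomness of the matrix.

Fix constants $0<p\le\frac12$, $0\le q<\frac12$ and $\alpha\ge0$. We call $M$ \emph{$p$-smoothed} if its entries are independent and $p_{ij}:=\bP(M_{ij}=1)$ lies in $[p,1-p]$ for all $i,j$. For example, take any matrix and flip each entry with probability $p$. Our algorithms know $p,q,\alpha$, but not the $p_{ij}$.

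Let $N$ be obtained from $M$ by flipping each entry independently with probability $q$. A \emph{line} is a row or a column. An adversary, who knows $M$, $N$ and the $p_{ij}$, now turns $N$ into a matrix $\Nt$. It may change at most $\alpha n$ entries in each line, apart from $b=o(n)$ \emph{exceptional} lines on which there is no limit. We receive the columns of $M$ and the rows of $\Nt$, each in an arbitrary order.

An \emph{alignment} assigns distinct positions to the given rows, and distinct positions to the given columns. This produces two matrices, and the \emph{agreement} of the alignment is the proportion of entries in which they coincide. An event holds \emph{with high probability} (\emph{w.h.p.}) if its probability tends to $1$ as $n\to\infty$. Algorithms may be randomised. By the \emph{Exponential Time Hypothesis} (\emph{ETH}) we mean that no randomised algorithm decides 3SAT with $L$ clauses in time $2^{o(L)}$; see~\cite{IPZ}.

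Our main result locates the point at which finding a good alignment becomes hard.

\begin{theorem}\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] Suppose that $\alpha<p(1-2q)$ and $\eps>0$. There is a polynomial-time algorithm which, for every $p$-smoothed $M$ and every adversary, w.h.p.\ finds an alignment whose agreement is at least that of the true alignment minus $\eps$.
\item[(b)] Suppose that $p<\frac12$, $\alpha>p(1-2q)$ and $\eps,\delta>0$. Under ETH, there is no algorithm with running time $n^{(\log n)^{1-\delta}}$ which, for every $p$-smoothed $M$ and every adversary, w.h.p.\ finds an alignment with agreement at least $\frac12+\eps$. This holds even under the promise that the true alignment has agreement $\frac12+\frac12(1-2p)(1-2q)+o(1)$.
\end{itemize}
\end{theorem}

Identifying the true alignment requires a smaller error rate. Here computation is no obstacle.

\begin{theorem}\label{thm:exact}\leavevmode
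\begin{itemize}
\item[(a)] Suppose that $\alpha<p(1-p)(1-2q)$. There is a polynomial-time algorithm which, for every $p$-smoothed $M$ and every adversary, w.h.p.\ misplaces at most $3b$ lines. In particular, if there are no exceptional lines then it reconstructs $M$.
\item[(b)] Suppose that $\alpha>p(1-p)(1-2q)$ and that all $p_{ij}=p$. There is an adversary with no exceptional lines against which every algorithm, whatever its running time, reconstructs $M$ with probability $o(1)$.
\end{itemize}
\end{theorem}

Thus a uniformly random matrix can be reconstructed in polynomial time under random errors of any fixed rate $q<\frac12$, and its threshold for purely adversarial errors is $\frac14$.

The algorithms have two phases. In the first we find, for almost every row, a list of boundedly many candidates that contains its true partner.
\begin{itemize}
\item We cannot separate the random part of $M$ from the arbitrary part. Instead, a semidefinite program finds a matrix $F$ that correlates with $M$ as well as the random part does, and shares one of its pseudorandom properties.
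\item We guess the partners of a constant number of lines, and use them to weight the tensor product of $F$ with the row data. Whatever the adversary does, the resulting operator has boundedly many large singular values. The true alignment is visible in the corresponding singular vectors.
\end{itemize}
In the second phase, the short lists let us guess the partners of $O(\log n)$ rows at polynomial cost. This is enough to compare all pairs of columns.

At $\alpha=p(1-2q)$ the adversary becomes able to erase the smoothing from the rows. Theorem~\ref{thm:main}(b) therefore comes down to a worst-case lower bound, which we state for graphs. The \emph{edit distance} of two graphs on $n$ vertices is the least number of edge insertions and deletions that makes them isomorphic.

\begin{theorem}\label{thm:worst}
Let $0<\eps<\frac18$ and $\delta>0$. Under ETH, no algorithm with running time $n^{(\log n)^{1-\delta}}$ distinguishes pairs of $n$-vertex graphs at edit distance at most $\eps n^2$ from pairs at edit distance at least $(\frac14-\eps)n^2$.
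\end{theorem}

\subsection{Discussion and related results}

\textbf{Matching random graphs.}
Reassembling a noisy matrix is the bipartite form of graph matching. For correlated Erd\H{o}s--R\'enyi graphs, Mao, Wu, Xu and Yu~\cite{MWXY} gave a polynomial-time algorithm above a fixed level of correlation. Ding and Li~\cite{DL} reached every constant correlation when the average degree is polynomial, and we borrow from them the device of guessing a constant number of seeds. For graphs with general edge probabilities, the algorithm of Ding, Fei and Wang~\cite{DFW} needs correlation tending to $1$. Adversarial errors were studied statistically by Ameen and Hajek~\cite{AH}. Li~\cite{Li} gave an efficient algorithm for Gaussian matrices in which a principal submatrix of side $o(n/\log^{20}n)$ is corrupted in each copy. Isomorphism of smoothed graphs, without errors, is treated in \cite{GRS,AKM}.

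Our proof of Theorem~\ref{thm:exact}(a) also covers symmetric matrices, which gives the following.

\begin{corollary}\label{cor:graphs}
Let $G$ have independent edges with arbitrary, unknown probabilities in $[p,1-p]$. Form $G'$ by flipping each pair with probability $q$, letting an adversary change at most $\alpha n$ pairs at each vertex, and relabelling the vertices. If $\alpha<p(1-p)(1-2q)$, then w.h.p.\ the relabelling can be recovered from $G$ and $G'$ in polynomial time.
\end{corollary}

To deduce this, fill the diagonal of the adjacency matrix of $G$ with random bits. That costs at most one further change per line.

\textbf{Approximating edit distance.}
Arora, Frieze and Kaplan~\cite{AFK} approximated edit distance to within $\eps n^2$ in time $n^{O(\eps^{-2}\log n)}$. Dahan, Grohe, Neuen and Novotn\'y~\cite{DGNN} recently replaced $\log n$ by the VC dimension, and lower bounds for the Weisfeiler--Leman algorithm appear in \cite{DGNN,WL}. As far as we know, it was open whether a polynomial-time scheme exists for all graphs. Theorem~\ref{thm:worst} rules this out under ETH. Its gap is the largest possible for graphs of density $\frac12$, where a random bijection needs only about $n^2/4$ edits.

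\textbf{Methods.}
Our spectral bound comes from the theory of quantum expanders. Lemma~\ref{lem:few} starts from a Cauchy--Schwarz argument used by Pisier~\cite{Pis}, and Lemma~\ref{lem:mix} uses the comparison of walks introduced by Bandeira and van Handel~\cite{BvH}. For the lower bound we encode linear equations by permutations, as O'Donnell, Wright, Wu and Zhou~\cite{OWWZ} did for sparse graphs. We make the instance dense using the birthday repetition of Aaronson, Impagliazzo and Moshkovitz~\cite{AIM}. Manurangsi and Raghavendra~\cite{MaR} proved a general birthday repetition theorem. We give a direct proof of the case we need, using an entropy argument in the style of Brand\~ao and Harrow~\cite{BH}.

\subsection{Organisation}

Section~\ref{sec:prelim} collects probabilistic tools, and Section~\ref{sec:spec} proves the spectral bound. In Section~\ref{sec:most} we construct the short lists and prove Theorem~\ref{thm:main}(a). Theorem~\ref{thm:exact} is proved in Section~\ref{sec:all}. Section~\ref{sec:hard} contains the proofs of Theorems \ref{thm:main}(b) and~\ref{thm:worst}.

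\section{Preliminaries}\label{sec:prelim}

We write $\|X\|$, $\|X\|_F$ and $\|X\|_*$ for the operator, Frobenius and nuclear norms. We put $\langle X,Y\rangle=\tr(X^TY)$, and $\circ$ denotes the entrywise product. A linear map on $\mathbb R^{n\times n}$ is regarded as an $n^2\times n^2$ matrix, and $s_K$ denotes the $K$th largest singular value. The $i$th row and $j$th column of $X$ are $X_i$ and $X^j$. The proportion of coordinates in which strings $x,y$ differ is $d(x,y)$, and $t_+=\max(t,0)$.

In the analysis of our algorithms we also allow $M$ and $N$ to be symmetric, with the independence assumptions applying on and above the diagonal.

We use McDiarmid's inequality~\cite{McD}, which includes Hoeffding's.

\begin{lemma}\label{lem:mcd}
Let $f$ be a function of independent random variables, such that changing the $k$th variable changes $f$ by at most $c_k$. Then $\bP(f\ge\bE f+t)\le\exp(-2t^2/\sum_kc_k^2)$ for $t>0$.
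\end{lemma}

The next two lemmas are standard; see for instance \cite{FR}.

\begin{lemma}\label{lem:norm}
Let $R$ be an $m\times m$ matrix with independent mean-zero entries in $[-1,1]$. Then $\bP(\|R\|>6\sqrt m+2x)\le e^{-x^2/2}$ for $x\ge0$. Consequently $\bE\|R\|^{2k}\le(C(m+k))^k$ for all $k\ge1$, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
The unit sphere has a $\frac14$-net of size at most $9^m$, and $\|R\|\le2\max u^TRv$ over $u,v$ in the net. By Lemma~\ref{lem:mcd}, $\bP(\|R\|>2t)\le81^me^{-t^2/2}$. Take $t=3\sqrt m+x$. The moment bound follows by integration.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $(a_e)$ be independent mean-zero variables in $[-1,1]$, let $(x_e)$ and $(y_e)$ be independent uniform signs, and let $C_{ef}$ be matrices. For every convex function $\phi$,
\[
\bE\,\phi\Big(\sum_{e\ne f}a_ea_fC_{ef}\Big)\le\bE\,\phi\Big(4\sum_{e,f}x_ey_fC_{ef}\Big).
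\]
\end{lemma}
\begin{proof}
The sum on the left is the average of $4\sum_{e\in I,f\notin I}a_ea_fC_{ef}$ over all subsets $I$. For fixed $I$ we may replace the $a_f$ by independent copies $a'_f$. The result is a conditional expectation of $4\sum_{e,f}a_ea'_fC_{ef}$. Finally, we can couple so that $\bE[x_e\mid a_e]=a_e$ and $\bE[y_f\mid a'_f]=a'_f$. Apply Jensen's inequality at each step.
\end{proof}

We also need to know that different rows stay far apart, however the columns are permuted. Put $\sigma=p(1-p)(1-2q)$. For a permutation $\kappa$, write $N_i\kappa$ for the string $(N_{i\kappa(j)})_j$.

\begin{lemma}\label{lem:dist}
Fix $\eps>0$. With high probability the following hold, as do the corresponding statements for columns.
\begin{itemize}
\item[(i)] For all $i\ne i'$ we have $d(M_i,N_i)\le q+\eps$ and $d(M_i,N_{i'})\ge q+2\sigma-\eps$.
\item[(ii)] For all permutations $\pi,\kappa$, at most $\log^2n$ rows $i$ satisfy both $\pi(i)\ne i$ and $d(M_i,N_{\pi(i)}\kappa)<q+2\sigma-\eps$.
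\end{itemize}
\end{lemma}
\begin{proof}
The first bound in (i) follows from Lemma~\ref{lem:mcd}. If $M_e$ and $M_f$ are independent entries, then
\[
\bP(M_e\ne N_f)=q+(1-2q)\bP(M_e\ne M_f)\ge q+2\sigma.
\]
Fix $\kappa$ and $t\le\log^2n$ pairs $(i_h,i'_h)$ whose $2t$ indices are distinct. Discard the at most $4t$ columns $j$ for which $j$ or $\kappa(j)$ is one of these indices. The remaining events $M_{i_hj}\ne N_{i'_h\kappa(j)}$ are independent, even in the symmetric case. So for large $n$, the probability that all $t$ pairs are at distance less than $q+2\sigma-\eps$ is at most $e^{-\eps^2tn}$.

Taking $t=1$ completes (i). If (ii) fails, we can greedily choose $t=\lceil\frac13\log^2n\rceil$ disjoint pairs $(i,\pi(i))$ of this kind. This has probability at most $n!\,n^{2t}e^{-\eps^2tn}=o(1)$.
\end{proof}

\section{A spectral bound}\label{sec:spec}

Fix an integer $K$. A \emph{feature matrix} is a matrix $U\in[-1,1]^{n\times K}$ with $\|U\|\le16\sqrt n$. Throughout this section $U$ and $V$ are fixed feature matrices, and we put $H=UU^T/K$ and $H'=VV^T/K$. The entries of $H$ lie in $[-1,1]$, and for every $i'$,
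\begin{equation}\label{eq:H}
\sum_iH_{ii'}^2\le\frac{\|U\|^2\,\|U_{i'}\|^2}{K^2}\le\frac{256n}{K}.
\end{equation}
The same holds for $H'$.

Let $\Gamma$ be a matrix whose rows and columns are indexed by $[n]^2$. We write $\Gamma^\off$ for $\Gamma$ with its diagonal set to zero, and define a linear map on $\mathbb R^{n\times n}$ by
\[
\Psi_\Gamma(X)_{ii'}=\frac1n\sum_{j,j'}H_{ii'}\,\Gamma_{ij,i'j'}\,H'_{jj'}\,X_{jj'}.
\]
Let $F$ be an $n\times n$ matrix and $f$ the vector of its entries. We say that $F$ is \emph{$\eta$-mixing} for $U,V$ if there is a symmetric $\Gamma$ such that
\[
\Gamma-ff^T\text{ is positive semidefinite},\qquad\Gamma_{ij,ij}\le2\text{ for all }i,j,\qquad\|\Psi_{\Gamma^\off}\|\le\eta.
\]
These are semidefinite constraints on the pair $(F,\Gamma)$, so we can optimise over mixing matrices efficiently. We first show that random matrices are mixing.

\begin{lemma}\label{lem:mix}
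There is an absolute constant $C_0$ with the following property. Let $Z$ have mean-zero entries in $[-1,1]$. Suppose that its entries on and above the diagonal are independent, and that so are its entries below the diagonal. Then for large $n$, with probability at least $1-2e^{-n/K}$, the matrix $Z$ is $C_0K^{-1/2}$-mixing.
\end{lemma}
\begin{proof}
Write the vector of entries of $Z$ as $z+z'$, splitting it into the two triangular parts, and put $\Gamma=2(zz^T+z'z'^T)$. This satisfies the first two conditions. It remains to show that $\Psi:=\Psi_{(zz^T)^\off}$ has norm at most $\frac14C_0K^{-1/2}$ with probability $1-e^{-n/K}$; the same argument applies to $z'$.

Let $k=\lceil n/K\rceil$. By Lemma~\ref{lem:dec},
\[
\bE\|\Psi\|^{2k}\le16^k\,\bE\tr(\Theta\Theta^T)^k,
\]
where $\Theta=\Psi_{xy^T}$ and $x,y$ are independent vectors of uniform signs. Expanding the trace gives a sum over pairs of closed walks $w=(i_1,j_1,\dots,i_k,j_k)$ and $w'=(i'_1,j'_1,\dots,i'_k,j'_k)$ in the complete bipartite graph $K_{n,n}$. Call a walk \emph{even} if it uses each edge an even number of times. Then
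\[
\bE\tr(\Theta\Theta^T)^k=n^{-2k}\sum_{w,w'\text{ even}}\ \prod_{h=1}^k(H_{i_hi'_h})^2(H'_{j_hj'_h})^2.
\]
Fix $w'$. Fix also the \emph{shape} of $w$, which records the coincidences among the $i_h$ and among the $j_h$, and suppose that it has $v$ distinct vertices. Keep the factor at the first visit to each vertex of $w$, and bound the other factors by $1$. By \eqref{eq:H}, the sum over walks $w$ of this shape is at most $m^v$, where $m=\lceil256n/K\rceil$. A shape has at most $k$ vertices on each side, so $m^v$ is at most the number of walks of that shape in $K_{m+k,m+k}$.

Let $e(\ell)$ count the even walks of this length in $K_{\ell,\ell}$. Then $e(\ell)=\bE\tr(RR^T)^k$ for a uniform $\ell\times\ell$ sign matrix $R$, so $e(\ell)\le\ell(C(\ell+k))^k$ by Lemma~\ref{lem:norm}. Hence
\[
\bE\|\Psi\|^{2k}\le16^kn^{-2k}e(n)\,e(m+k)\le O(n^2)\,(C_1/K)^k
\]
for an absolute constant $C_1$. Markov's inequality gives the result with $C_0=4e\sqrt{C_1}$.
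\end{proof}

The next lemma is deterministic. This is what lets us deal with an adversary, since $G$, $U'$ and $V'$ may depend on $F$ in any way.

\begin{lemma}\label{lem:few}
Let $F$ be $\eta$-mixing for $U,V$. Let $G$ be an $n\times n$ matrix with $\|G\|\le\beta\sqrt n$, and let $U',V'\in[-1,1]^{n\times K}$. Put $W=UU'^T/K$ and $W'=VV'^T/K$, and define
\begin{equation}\label{eq:Phi}
\Phi(X)=\frac1n\,W\circ\big(F\,(W'\circ X)\,G^T\big).
\end{equation}
Then $s_K(\Phi)^2\le\beta^2(\eta+2K^{-1/2})$.
\end{lemma}
\begin{proof}
Let $D_k,E_k,D'_k,E'_k$ be the diagonal matrices formed from the $k$th columns of $U,V,U',V'$ respectively. Put $F_{kl}=n^{-1/2}D_kFE_l$ and $G_{kl}=n^{-1/2}D'_kGE'_l$, so that $\|G_{kl}\|\le\beta$. Writing $\bE$ for the average over $(k,l)\in[K]^2$, we have
\[
\Phi(X)=\bE\,F_{kl}XG_{kl}^T\qquad\text{and}\qquad\Psi_{ff^T}(X)=\bE\,F_{kl}XF_{kl}^T.
\]
Let $X_1,\dots,X_K$ and $Y_1,\dots,Y_K$ be orthonormal right and left singular vectors of $\Phi$ for its $K$ largest singular values. Stack the $X_a$ vertically and divide by $\sqrt K$, obtaining a $Kn\times n$ matrix $\mathbf X$ with $\|\mathbf X\|_F=1$. Define $\mathbf Y$ in the same way. With $\mathbf F_{kl}=I_K\otimes F_{kl}$,
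\[
s_K(\Phi)\le\bE\tr\big(\mathbf Y^T\mathbf F_{kl}\mathbf XG_{kl}^T\big).
\]
Take a singular value decomposition $\mathbf X=L\Sigma R^T$, with $\Sigma$ of size $n\times n$. Put $X'=L\Sigma^{1/2}$ and $X''=\Sigma^{1/2}R^T$, and factor $\mathbf Y=Y'Y''$ similarly. The trace above equals
\[
\big\langle Y'^T\mathbf F_{kl}X',\;Y''G_{kl}X''^T\big\rangle.
\]
Both $X''^TX''$ and $Y''^TY''$ have Frobenius norm $1$, so
\[
\|Y''G_{kl}X''^T\|_F^2=\big\langle Y''^TY'',\,G_{kl}X''^TX''G_{kl}^T\big\rangle\le\beta^2.
\]
Let $P=X'X'^T$ and $Q=Y'Y'^T$. These are positive semidefinite, with Frobenius norm $1$ and rank at most $n$. Divide them into $n\times n$ blocks $P_{ab}$ and $Q_{ab}$, and define the linear functional
\[
\omega(\Gamma)=\sum_{a,b=1}^K\big\langle Q_{ab},\Psi_\Gamma(P_{ab})\big\rangle.
\]
Then $\omega(ff^T)=\bE\|Y'^T\mathbf F_{kl}X'\|_F^2$, and Cauchy--Schwarz gives $s_K(\Phi)^2\le\beta^2\omega(ff^T)$. The formula for $\omega(ff^T)$ is valid for every vector $f$, so $\omega$ is non-negative on positive semidefinite matrices. If $\Gamma$ witnesses that $F$ is mixing, it follows that
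\[
\omega(ff^T)\le\omega(\Gamma)\le\eta+\omega(\Gamma-\Gamma^\off).
\]

It remains to bound the last term. Let $P^{(j)}$ be the $K\times K$ matrix $((P_{ab})_{jj})_{a,b}$, put $\bar P=\sum_jP^{(j)}$, and define $Q^{(i)}$ and $\bar Q$ likewise. All of these are positive semidefinite. Since $0\le H_{ii}\Gamma_{ij,ij}H'_{jj}\le2$,
\[
\omega(\Gamma-\Gamma^\off)=\frac1n\sum_{i,j}H_{ii}\Gamma_{ij,ij}H'_{jj}\big\langle Q^{(i)},P^{(j)}\big\rangle\le\frac2n\langle\bar Q,\bar P\rangle\le\frac2n\,\|\bar P\|\tr\bar Q.
\]
We have $\tr\bar Q=\tr Q\le\sqrt n$, as $Q$ has rank at most $n$. For a unit vector $u\in\mathbb R^K$, let $J=u\otimes I_n$. Using $P^2=\mathbf X\mathbf X^T$ and the orthonormality of the $X_a$,
\[
u^T\bar Pu=\langle J,PJ\rangle\le\sqrt n\,\|J^T\mathbf X\|_F=\sqrt{n/K}\,\Big\|\sum_au_aX_a\Big\|_F=\sqrt{n/K}.
\]
Thus $\omega(\Gamma-\Gamma^\off)\le2K^{-1/2}$, as required.
\end{proof}

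\section{Short lists for almost all rows}\label{sec:most}

In this section we assume that $\gamma:=p(1-2q)-\alpha>0$.

Our algorithms begin by shuffling the given columns of $M$ (and, for Corollary~\ref{cor:graphs}, the vertices of $G$). The resulting order is independent of $M$ and $N$, and we condition on it. In the analysis we refer to all lines by their true indices, which the algorithm does not know. So the true partner of row $i$ of $M$ is row $i$ of $\Nt$.

Define matrices $A$, $B$, $Z$ and $\xi$ by
\begin{gather*}
A_{ij}=2M_{ij}-1,\qquad B_{ij}=2\Nt_{ij}-1,\\
Z_{ij}=\frac{M_{ij}-p_{ij}}{\max(p_{ij},1-p_{ij})},\qquad\xi_{ij}=2N_{ij}-1-(1-2q)A_{ij}.
\end{gather*}
The entries of $Z$ lie in $[-1,1]$ and have mean zero, and
\[
\bE[Z_{ij}A_{ij}]=2\min(p_{ij},1-p_{ij})\ge2p.
\]
Given $M$, the entries of $\xi$ have mean zero and variance at most $1$.

Let $s$ be a sequence of $m$ distinct columns, and let $T\in[-1,1]^{n\times m}$. The \emph{shortfall} of $T$ on $s$ is
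\[
\sum_i\Big(2pm-\sum_hT_{ih}A_{is_h}\Big)_+.
\]
Shortfall on a sequence of rows is defined by transposing $A$. For an $n\times n$ matrix $T$ we take $s$ to consist of all the columns. The algorithm cannot compute $Z$, but it can compute shortfalls.

\begin{lemma}\label{lem:lists}
For every $\eps>0$ there are a constant $R$ and a polynomial-time algorithm that outputs polynomially many families $(\Lambda(i))_{i\in[n]}$, where each $\Lambda(i)$ is a set of at most $R$ rows of $\Nt$. With high probability, whatever the adversary does, one of these families has $i\in\Lambda(i)$ for all but $\eps n$ values of $i$.
\end{lemma}
\begin{proof}
We choose $\beta$ large in terms of $\gamma$ and $\eps$, and then $K$ large in terms of all three. Put $\eta=C_0K^{-1/2}$.

\emph{The algorithm.} Let $G$ be obtained from $B$ by reducing to $\beta\sqrt n$ every singular value that exceeds it. Then
\begin{equation}\label{eq:cap}
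\|G\|\le\beta\sqrt n\qquad\text{and}\qquad\|B-G\|_*\le\frac{\|B\|_F^2}{\beta\sqrt n}=\frac{n^{3/2}}\beta.
\end{equation}
For every sequence $s$ of $K$ distinct columns of $A$, and every sequence $t$ of $K$ distinct rows of $A$, do the following.
\begin{enumerate}
\item Find feature matrices $U$ and $V$ with least shortfall on $s$ and $t$ respectively.
\item Find $F\in[-1,1]^{n\times n}$ with least shortfall, subject to being $\eta$-mixing for $U,V$ and satisfying $\|F\|\le16\sqrt n$.
\item For every choice of $K$ columns $s'$ and $K$ rows $t'$ of $B$, let $U'$ consist of the columns $s'$ and let $V'$ consist of the transposed rows $t'$. Form the map $\Phi$ of \eqref{eq:Phi} and its best approximation $\Phi_0$ of rank at most $K$. Let $\cL$ be the set of pairs $(i,i')$ that index a row of $\Phi_0$ with Euclidean norm at least $\gamma^3/(4\sqrt n)$. Output the sets $\Lambda(i)=\{i':(i,i')\in\cL\}$, replacing any with more than $R$ elements by the empty set.
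\end{enumerate}
Steps 1 and 2 are bounded semidefinite programs, and they are strictly feasible (take the zero matrix, with $\Gamma=I$). So the ellipsoid method finds a feasible point within $1$ of the optimum in deterministic polynomial time~\cite{GLS}, which is all we need. Singular value decompositions are needed only to inverse polynomial accuracy, and we ignore this rounding.

As $\|\Phi\|\le\|F\|\|G\|/n\le16\beta$, we have $|\cL|\le16n\|\Phi_0\|_F^2/\gamma^6=O(n)$. So for a suitable constant $R$, at most $\eps n/2$ lists are emptied.

\emph{Typical behaviour of $M$ and $N$.} Note that $U$ and $V$ depend only on the lines $s$ and $t$ of $M$, and that $F$ depends only on $M$, $s$ and $t$. Let $Z^\circ$ be obtained from $Z$ by setting to zero every row and column whose index occurs in $s$ or $t$. Below, $m$ equals $K$ for statements about $s$ and $t$, and $n$ for statements about the whole matrix. With high probability the following hold for all $s$ and $t$.
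\begin{itemize}
\item[(i)] We have $\|Z\|\le16\sqrt n$. Moreover $Z$, and its restrictions to $s$ and to $t$, have shortfall at most $2n\sqrt m$.
\item[(ii)] The matrix $Z^\circ$ is $\eta$-mixing for $U,V$.
\item[(iii)] For $T=U$ we have $\sum_i|\sum_hT_{ih}\xi_{is_h}|\le2n\sqrt m$, and the corresponding bounds hold for $T=V$ and $T=F$.
\end{itemize}
Indeed, the norm bound follows by applying Lemma~\ref{lem:norm} to the two triangular parts of $Z$. For (ii), condition on the lines that were set to zero and apply Lemma~\ref{lem:mix}. The sums in (i), and in (iii) conditionally on $M$, have expectation at most $n\sqrt m$, because each inner sum has variance at most $m$. They depend on at most $nm$ independent variables, each of which has influence at most $4$. By Lemma~\ref{lem:mcd} each bound fails with probability at most $e^{-n/8}$. There are only polynomially many choices of $s$ and $t$.

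By (i) and (ii), the restrictions of $Z$ are feasible in Step 1 and $Z^\circ$ is feasible in Step 2. Also $Z^\circ$ differs from $Z$ in at most $4Kn$ entries. Hence $U$, $V$ and $F$ all have shortfall at most $3n\sqrt m$.

\emph{Choosing the seeds.} Now fix $\Nt$. Let $e_i$ be the number of changes made by the adversary in row $i$ within the columns $s$. If $s$ is chosen uniformly at random and row $i$ is not exceptional, then $e_i$ has mean at most $\alpha K$ and variance at most $K$. So some $s$ satisfies
\[
\sum_i(e_i-\alpha K)_+\le n\sqrt K+bK\le2n\sqrt K.
\]
Choose $t$ similarly, and let $s'$ and $t'$ be the true partners of $s$ and $t$. We have
\[
KW_{ii}=\sum_hU_{ih}B_{is_h}\ge(1-2q)\sum_hU_{ih}A_{is_h}-\Big|\sum_hU_{ih}\xi_{is_h}\Big|-2e_i.
\]
Since $2\gamma=2p(1-2q)-2\alpha$, the bounds above give
\[
\sum_i(2\gamma K-KW_{ii})_+\le3n\sqrt K+2n\sqrt K+4n\sqrt K.
\]
Thus $W_{ii}\ge\gamma$ for all but $9n/(\gamma\sqrt K)$ rows $i$. In the same way, the set $J=\{j:W'_{jj}\ge\gamma\}$ misses at most $9n/(\gamma\sqrt K)\le\gamma n/4$ columns. Applied to $F$, the same calculation gives $\sum_i(2\gamma n-\langle F_i,B_i\rangle)_+=o(n^2)$. So $\langle F_i,B_i\rangle\ge\gamma n$ for all but $o(n)$ rows.

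\emph{The true pairs lie in $\cL$.} Let $X$ be the diagonal matrix with $X_{jj}=1/W'_{jj}$ for $j\in J$, and with all other entries zero. Then $\|X\|_F\le\sqrt n/\gamma$, and $\Pi:=W'\circ X$ is the coordinate projection onto $J$. By \eqref{eq:cap},
\[
\sum_i\big|(F\Pi(B-G)^T)_{ii}\big|\le\|F\|\,\|B-G\|_*\le16n^2/\beta,
\]
so at most $64n/(\beta\gamma)$ of these terms exceed $\gamma n/4$. For every row $i$ not excluded so far,
\[
\Phi(X)_{ii}=\frac{W_{ii}}n\,(F\Pi G^T)_{ii}\ge\gamma\Big(\gamma-\frac\gamma4-\frac\gamma4\Big)=\frac{\gamma^2}2.
\]
By Lemma~\ref{lem:few}, $\|(\Phi-\Phi_0)(X)\|_F^2\le\beta^2(C_0+2)K^{-1/2}n/\gamma^2$. So after excluding a further $16\beta^2(C_0+2)K^{-1/2}n/\gamma^6$ rows, we have $\Phi_0(X)_{ii}\ge\gamma^2/4$. By Cauchy--Schwarz, row $(i,i)$ of $\Phi_0$ then has norm at least $\gamma^3/(4\sqrt n)$, and so $(i,i)\in\cL$. Our choice of $\beta$ and $K$ ensures that at most $\eps n/2$ rows were excluded.
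\end{proof}

We now use the lists to compare columns as if the rows were already in their true order.

\begin{lemma}\label{lem:est}
For every $\eps>0$ there is a polynomial-time algorithm that outputs polynomially many $n\times n$ matrices $D$, such that w.h.p.\ one of them satisfies $|D_{jj'}-d(M^j,\Nt^{j'})|\le\eps$ for all $j,j'$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lists} with $\eps/2$, and sample $\ell=\lceil8\eps^{-2}\log n\rceil$ rows $x_1,\dots,x_\ell$ of $M$ independently and uniformly. Consider every family $\Lambda$, and every choice of $y_h\in\Lambda(x_h)\cup\{*\}$ for $h\le\ell$. There are $(R+1)^\ell=n^{O(1)}$ choices at most for each family. Let $D_{jj'}$ be the proportion of indices $h$ for which $y_h\ne*$ and $M_{x_hj}\ne\Nt_{y_hj'}$.

For the good family, take $y_h=x_h$ if $x_h\in\Lambda(x_h)$, and $y_h=*$ otherwise. Then the expectation of $D_{jj'}$ is within $\eps/2$ of $d(M^j,\Nt^{j'})$. By Lemma~\ref{lem:mcd}, $D_{jj'}$ is within $\eps/2$ of its expectation with probability at least $1-2n^{-4}$. Take a union bound over $j$ and $j'$.
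\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:est} with $\eps/2$. For each $D$, find a bijection $\kappa$ of the columns that minimises $\sum_jD_{j\kappa(j)}$. Then find the bijection of the rows that maximises the agreement given $\kappa$. Both are linear assignment problems. Output the best alignment found.

For the good $D$ we have $\sum_jd(M^j,\Nt^{\kappa(j)})\le\sum_jd(M^j,\Nt^j)+\eps n$. So $\kappa$, together with the true order of the rows, loses at most $\eps$ in agreement. The optimal order of the rows does at least as well.
\end{proof}

\section{Full reconstruction}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
Put $\theta=\sigma-\alpha>0$ and $h=q+\sigma$. We assume the conclusions of Lemma~\ref{lem:dist} with $\eps=\theta/4$. For distinct non-exceptional columns $j$ and $j'$ we then have
\begin{equation}\label{eq:gap}
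d(M^j,\Nt^j)\le h-\tfrac34\theta\qquad\text{and}\qquad d(M^j,\Nt^{j'})\ge h+\tfrac34\theta,
\end{equation}
and similarly for rows.

Given estimates $D_{jj'}$ of the distances between columns, we \emph{round} them as follows. Take a maximum matching in the bipartite graph $\{(j,j'):D_{jj'}\le h\}$, and extend it arbitrarily to a bijection. Suppose that all estimates are accurate to within $\theta/2$, and that $b'$ columns are exceptional. By \eqref{eq:gap}, the edges between non-exceptional columns are precisely the true pairs. So the matching leaves at most $b'$ columns of $M$ uncovered, and at most $b'$ others are matched to exceptional columns. Hence all but at most $3b'$ columns are non-exceptional and correctly placed. The same applies to rows.

Apply Lemma~\ref{lem:est} with $\eps=\theta/2$. For each $D$, round to obtain a bijection $\kappa$ of the columns. Use $\kappa$ to compute distances between rows, and round these to obtain a bijection $\pi$ of the rows. Call a line \emph{inconsistent} if, under the alignment $(\pi,\kappa)$, its distance from its assigned partner exceeds $h$. Select the alignment with the fewest inconsistent lines.

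For the good $D$, the bijection $\kappa$ misplaces $o(n)$ columns, so the computed row distances have error $o(1)$. Thus all but $3b$ lines are non-exceptional and correctly placed, and by \eqref{eq:gap} these lines are consistent. It follows that the selected alignment $(\pi,\kappa)$ has at most $3b=o(n)$ inconsistent lines.

If row $i$ is consistent for the selected alignment and row $\pi(i)$ is not exceptional, then
\[
d(M_i,N_{\pi(i)}\kappa)\le h+\alpha=q+2\sigma-\theta.
\]
By Lemma~\ref{lem:dist}(ii), at most $\log^2n$ such rows are misplaced. So $\pi$ misplaces $o(n)$ rows, and similarly $\kappa$ misplaces $o(n)$ columns. Finally, use $\kappa$ to compute distances between rows and $\pi$ to compute distances between columns, and round both once more. These distances have error $o(1)$, so the resulting alignment misplaces at most $3b$ lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
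Fix two columns $j,j'$, and let the \emph{type} of row $i$ be $(M_{ij}M_{ij'};N_{ij}N_{ij'})$. The types $(10;10)$ and $(01;01)$ each have probability $p(1-p)(1-q)^2$. The types $(10;01)$ and $(01;10)$ each have probability $p(1-p)q^2$. The adversary selects each row of the first two types with probability $(1-2q)/(1-q)^2$. In a selected row it flips one of $N_{ij}$ and $N_{ij'}$, chosen at random. The expected number of changes in each of the two columns is $\sigma n$.

Afterwards the four types above are equally likely. In every other type, either the two entries of $M$ are equal or the two entries of $\Nt$ are equal. The whole process is invariant under exchanging $j$ and $j'$ in both matrices. It follows that the law of $(M,\Nt)$ is invariant under exchanging these columns in $M$ alone.

The adversary does this independently for $k=\lceil\log n\rceil$ disjoint pairs of columns, and presents the lines in random order. With high probability it respects its budget, and the columns of $M$ are distinct. The $2^k$ matrices obtained from $M$ by exchanging some of the pairs have the same columns, and they are equally likely given the data. So any algorithm succeeds with probability at most $2^{-k}+o(1)$.
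\end{proof}

\section{Hardness above the threshold}\label{sec:hard}

We start from the following theorem of Moshkovitz and Raz~\cite{MoR}.

\begin{theorem}\label{thm:MR}
There is a polynomial-time reduction from 3SAT formulas with $L$ clauses to systems of $L^{1+o(1)}$ linear equations over $\bF_2$, each in three variables, with the following properties. If the formula is satisfiable, some assignment satisfies a proportion $1-o(1)$ of the equations. Otherwise, no assignment satisfies a proportion greater than $\frac12+o(1)$.
\end{theorem}

We first balance the system. Suppose that it has $m_0$ equations, and that the variable $v$ occurs in $d_v\ge1$ of them. Replace $v$ by $c_v$ copies, where $c_v$ is the power of two in $[d_v,2d_v)$. Replace each equation by $(\max_vc_v)^3$ equations, in which its three variables range uniformly and independently over their copies. An assignment to the copies behaves like a random assignment to the original variables, so the optimum is unchanged.

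The new system has $\nu$ variables, where $3m_0\le\nu<6m_0$, and $m=\nu^{O(1)}$ equations. Each equation has three \emph{slots}, holding distinct variables. Each variable occupies a proportion at most $1/(3m_0)\le2/\nu$ of all the slots.

Fix a large constant $\lambda$, and put $k=\lceil\sqrt{\lambda\nu}\rceil$. Let $C$ be a sequence of $k$ equations and let $S=(v_1,\dots,v_k)$ be a sequence of $k$ variables. An \emph{answer} to $C$ gives a bit to each of its $3k$ slots so that each of its equations is satisfied. Slots holding the same variable need not receive the same bit. An \emph{answer} to $S$ is any sequence $z\in\bF_2^k$. Two such answers \emph{conflict} if some slot of $C$ holds a variable $v_j$ and has a bit different from $z_j$.

\begin{lemma}\label{lem:birthday}
Suppose that no assignment satisfies more than two thirds of the equations. Fix an answer to every $C$ and to every $S$. If $C$ and $S$ are chosen independently and uniformly, then the probability that their answers do not conflict is $O(1/\lambda)+o(1)$, where the implied constant is absolute.
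\end{lemma}
\begin{proof}
Put $X_j=(v_j,z_j)$. Applying a random permutation to the indices $j$ does not affect conflicts. So we may assume that $X_1,\dots,X_k$ are exchangeable. They are independent of $C$, and the $v_j$ are independent and uniform.

\emph{Conditioning.} Write $\Ent$ for Shannon entropy, and let $\ell=\lceil\log\log\nu\rceil$. For $0\le r\le\ell$, the variables $v_{r+1},\dots,v_k$ have joint entropy at least $(k-r)\log\nu-r\log2$ given $X_1,\dots,X_r$. By subadditivity and exchangeability,
\begin{equation}\label{eq:ent}
\Ent(v_{r+1}\mid X_1,\dots,X_r)\ge\log\nu-o(1).
\end{equation}
So the numbers $h_r=\Ent(X_{r+1}\mid X_1,\dots,X_r)$ lie between $\log\nu-o(1)$ and $\log(2\nu)$. Hence we can fix $r<\ell$ with $h_r-h_{r+1}=O(1/\ell)$. This difference is the mutual information of $X_{r+1}$ and $X_{r+2}$ given $X_1,\dots,X_r$.

Condition on $X_1,\dots,X_r$. Let $\mu$ be the conditional law of $X_{r+1}$, and $\mu_2$ that of $(X_{r+1},X_{r+2})$. Put $\mu(v)=\mu(v,0)+\mu(v,1)$ and
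\[
\Delta(v,v')=\sum_{z,z'}\big|\mu_2((v,z),(v',z'))-\mu(v,z)\mu(v',z')\big|.
\]
With probability $1-o(1)$ we have
\begin{equation}\label{eq:cond}
\sum_v\Big|\mu(v)-\frac1\nu\Big|=o(1),\qquad\sum_{v,v'}\Delta(v,v')=o(1),\qquad\max_{v,v'}\Delta(v,v')\le\frac{2\cdot16^\ell}{\nu^2}.
\end{equation}
The first two bounds follow from \eqref{eq:ent} and the choice of $r$, by the inequalities of Pinsker and Markov. For the third, note that except with probability $2^{-\ell}$, the observed bits $z_1,\dots,z_r$ have probability at least $4^{-\ell}$ given $v_1,\dots,v_r$. Conditioning on them then increases probabilities by a factor of at most $4^\ell$. We assume \eqref{eq:cond} from now on.

\emph{The expected number of conflicts.} Let $Y$ count the conflicting pairs consisting of a slot of $C$ and an index $j>r$. Let $x(v)$ be a bit that maximises $\mu(v,\cdot)$. Call $v$ \emph{thin} if $\mu(v)<1/(2\nu)$. There are $o(\nu)$ thin variables, so they occur in a proportion $o(1)$ of the equations.

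With probability $1-o(1)$, therefore, at least $k/4$ equations of $C$ are violated by $x$ and contain no thin variable. Each of these has a slot, holding $v$ say, whose bit differs from $x(v)$. This slot conflicts with a given index $j>r$ with probability $\mu(v,x(v))\ge1/(4\nu)$. For such $C$,
\[
\bE[Y\mid C]\ge\frac{(k-r)k}{16\nu}\ge\frac\lambda{17}.
\]

\emph{The variance.} Let $n_C(v)$ be the number of slots of $C$ that hold $v$. Then
\[
\Var(Y\mid C)\le k\sum_v\mu(v)n_C(v)^2+k^2\sum_{v,v'}\Delta(v,v')\,n_C(v)\,n_C(v').
\]
Let $a(v,v')$ be the proportion of equations containing both $v$ and $v'$. We have $a(v,v)\le6/\nu$ and $\sum_{v,v'}a(v,v')=9$, and
\[
\bE[n_C(v)n_C(v')]\le(6k/\nu)^2+k\,a(v,v').
\]
Averaged over $C$, the first term in the variance is thus $O(k^2/\nu)=O(\lambda)$. By \eqref{eq:cond}, the second is $o(k^4/\nu^2)+O(16^\ell k^3/\nu^2)=o(1)$. Chebyshev's inequality now gives $\bP(Y=0)=O(1/\lambda)+o(1)$.
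\end{proof}

We next encode answers by permutations.

\begin{lemma}\label{lem:reduction}
Fix $\eps>0$. Given a 3SAT formula with $L$ clauses, a randomised algorithm can build in time $2^{o(L)}$ two symmetric binary $n\times n$ matrices $M_1,M_2$ with zero diagonal, where $\log n=L^{1/2+o(1)}$, such that the following hold.
\begin{itemize}
\item[(i)] If the formula is satisfiable, then some permutation, applied to both the rows and the columns of $M_2$, makes it differ from $M_1$ in $o(n^2)$ entries.
\item[(ii)] Otherwise, w.h.p.\ every pair of row and column permutations leaves $M_1$ and $M_2$ agreeing in at most $(\frac12+\eps)n^2$ entries.
\end{itemize}
\end{lemma}
\begin{proof}
Take the balanced system above. The lines of $M_1$ are indexed by the quadruples $u=(C,S,y,z)$, where $y$ is an answer to $C$ and $z$ is an answer to $S$. The lines of $M_2$ are indexed in the same way, except that $y$ must satisfy the equations of $C$ with all right-hand sides replaced by zero. We call $B(u)=(C,S)$ the \emph{block} of $u$. Every block contains $8^k$ indices, so $n=(8m\nu)^k$ and $\log n=L^{1/2+o(1)}$.

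For $u=(C,S,y,z)$ and $u'=(C',S',y',z')$, consider the pairs consisting of a slot $c$ of $C$ and an index $j$ such that $c$ holds the $j$th variable of $S'$. Let $\tau(u,u')$ list the bits $y_c+z'_j$ for these pairs, in lexicographic order of $(c,j)$. In both matrices, give the entry $(u,u')$ the \emph{colour}
\[
\big\{(B(u),B(u'),\tau(u,u')),\ (B(u'),B(u),\tau(u',u))\big\}.
\]
Assign an independent uniform bit to each colour, and fill both matrices with these bits. They are symmetric. At the end we set the diagonals to zero, which affects only $2n$ entries and can be ignored. The construction takes time $n^{O(1)}=2^{o(L)}$.

\emph{Proof of (i).} Let $x$ satisfy a proportion $1-o(1)$ of the equations. Let $x_S$ list the values of $x$ on $S$. Let $x_C$ list its values on the slots of $C$, with the first bit of each violated equation flipped, so that $x_C$ is an answer to $C$. The map
\[
(C,S,y,z)\mapsto(C,S,y+x_C,z+x_S)
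\]
is a bijection from the indices of $M_1$ to those of $M_2$. It preserves the colour of $(u,u')$ unless a variable of $S'$ lies in a violated equation of $C$, or a variable of $S$ lies in a violated equation of $C'$. For random $u,u'$ this has probability $o(k^2/\nu)=o(1)$.

\emph{Proof of (ii).} Fix bijections $\pi,\kappa$ from the indices of $M_1$ to those of $M_2$, and choose $u,u'$ independently and uniformly. Suppose that $(u,u')$ has the same colour as $(\pi u,\kappa u')$. Then either $B(\pi u)=B(u')$, which has probability $(m\nu)^{-k}=o(1)$, or
\begin{equation}\label{eq:same}
B(\pi u)=B(u),\qquad B(\kappa u')=B(u'),\qquad\tau(\pi u,\kappa u')=\tau(u,u').
\end{equation}
If $B(\pi u)=B(u)$, let $f(u)$ be the sum of the $y$-components of $u$ and $\pi u$. This is an answer to $C$. If $B(\kappa u')=B(u')$, let $g(u')$ be the sum of the $z$-components of $u'$ and $\kappa u'$. This is an answer to $S'$. In the remaining cases choose the answers arbitrarily.

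Condition \eqref{eq:same} implies that $f(u)$ and $g(u')$ do not conflict. Now $f(u)$ is a random answer to a uniform $C$, and $g(u')$ is an independent random answer to a uniform $S'$. Lemma~\ref{lem:birthday} applies after fixing the randomness in the answers. So if $\lambda$ is large enough, at most $\eps n^2$ entries keep their colour.

It follows that, over the random bits, the expected number of agreeing entries is at most $(\frac12+\frac\eps2)n^2$. Each colour occurs at most $4\cdot64^k$ times in the two matrices together, and there are $2n^2$ occurrences in all. By Lemma~\ref{lem:mcd}, the number of agreeing entries exceeds $(\frac12+\eps)n^2$ with probability at most $\exp(-\eps^2n^2/(16\cdot64^k))$. This is $o((n!)^{-2})$, since $n/64^k=(m\nu/8)^k$ is much larger than $\log n$. Take a union bound over $\pi$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
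The graphs with adjacency matrices $M_1$ and $M_2$ have edit distance $o(n^2)$ in case (i), and w.h.p.\ at least $(\frac14-\eps)n^2$ in case (ii). We may assume that $\delta<1$, and then
\[
n^{(\log n)^{1-\delta}}=\exp\big(L^{1-\delta/2+o(1)}\big)=2^{o(L)}.
\]
So the supposed algorithm would contradict ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply Lemma~\ref{lem:reduction} with $\eps/2$. Flip each entry of $M_1$ independently with probability $p$, and each entry of $M_2$ independently with probability $q$. Give the supposed algorithm the columns of the first matrix and the rows of the second. Accept the formula if the algorithm returns, within its time bound, an alignment with agreement at least $\frac12+\eps$. As before, this takes time $2^{o(L)}$.

Suppose that the formula is unsatisfiable. Over the flips, the expected agreement of any fixed alignment is at most $\frac12+\frac\eps2$. By Lemma~\ref{lem:mcd} and a union bound over the $(n!)^2$ alignments, w.h.p.\ we reject.

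Suppose that the formula is satisfiable. We show that our input has the distribution of a legitimate instance. By Lemma~\ref{lem:reduction}(i), we can permute the columns of $M_1$ to obtain $M'_1$, and the rows of $M_2$ to obtain $M'_2$, so that $M'_1$ and $M'_2$ differ in $o(n^2)$ entries. Working modulo $2$, let $M=M'_1+\zeta$ and $N=M+\chi$, where $\zeta$ and $\chi$ have independent Bernoulli entries with means $p$ and $q$ respectively. Then $M$ is $p$-smoothed.

The adversary flips each entry of $N$ at which $\zeta=1$ and $\chi=0$, independently with probability $(1-2q)/(1-q)$. The result is $M'_1+\chi'$, where $\chi'$ has independent Bernoulli entries with mean $q$ and is independent of $\zeta$. With high probability this takes $(p(1-2q)+o(1))n$ changes in each line. It then flips the $o(n^2)$ entries at which $M'_1$ and $M'_2$ differ, obtaining $\Nt=M'_2+\chi'$. Since $\alpha>p(1-2q)$, w.h.p.\ only $o(n)$ lines receive more than $\alpha n$ changes.

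Up to order, the columns of $M$ and the rows of $\Nt$ are distributed exactly as our input. With high probability the true alignment has agreement $\frac12+\frac12(1-2p)(1-2q)+o(1)$. So the algorithm succeeds and we accept w.h.p., contradicting ETH.
\end{proof}

\section{Conclusion}

For smoothed matrices we have found two thresholds. Exact reconstruction is possible, and efficient, up to $\alpha=p(1-p)(1-2q)$. Good alignments can be found efficiently up to $\alpha=p(1-2q)$ and, for $p<\frac12$ and assuming ETH, no further.

Our results keep $p$ fixed, and the degree of the polynomial running time grows as the parameters approach the threshold. Error-free reconstruction of a random matrix is possible down to densities of order $(\log n)/n$~\cite{BKST}. How little smoothing suffices for an arbitrary matrix, if the error rate is scaled down in proportion? And can the exponent of the running time be made an absolute constant?

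Following the question in~\cite{BKST}, we have placed the errors in the rows only. It would be interesting to find both thresholds for smoothed matrices when the adversary may also corrupt the columns.

\end{document}
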